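\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\tfh}{\tfrac{1}{2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Annular embeddings of permutations via a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a permutation with two cycles, of lengths $p$ and $q$, and multiply it by
each pairing in which exactly $s$ pairs join one cycle to the other. Goulden
and Slofstra found the distribution of the number of cycles in these products.
Their formula extends that of Harer and Zagier, and counts by genus the maps
with two vertices and prescribed numbers of loops and joining edges. Its known
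proofs pass through a long chain of combinatorial reductions. We give a short,
self-contained proof. It identifies the generating series, at a positive
integer $N$, with the trace on polynomials of degree less than $N$ of the
commutator of two differential operators in one variable. Leibniz's rule then
produces the formula term by term.
\end{abstract}

\section{Introduction}\label{intro}

Write $[p]=\{1,\ldots,p\}$. A \emph{pairing} of a finite set is an involution
of that set without fixed points, and its cycles are called \emph{pairs}. We
denote the number of cycles of a permutation $\sigma$ by $\kappa(\sigma)$. For
even $p$, put $\ga_p=(1\,2\ldots p)$ and
$A_p(x)=\sum_\mu x^{\kappa(\mu\ga_p^{-1})}$, where $\mu$ runs over the pairings
of $[p]$. The following evaluation of this series is classical.

\begin{theorem}[Harer and Zagier \cite{hz}]\label{hzthm}
If $p=2n\ge 2$, then
\[
A_p(x)=\frac{(2n)!}{2^n n!}\sum_{k\ge1}2^{k-1}\binom{n}{k-1}\binom{x}{k}.
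\]
\end{theorem}

Among its many proofs are those by matrix integrals \cite{hz,iz,j}, by
characters \cite{pi,z}, by combinatorial constructions \cite{gn,la}, and by
operators on Fock space \cite{le}.

Our subject is the analogue for two cycles. Let $[q]'=\{1',\ldots,q'\}$ and
$\ga_{p,q}=(1\,2\ldots p)(1'\,2'\ldots q')$. Call a pair \emph{mixed} if it
meets both $[p]$ and $[q]'$, and put
\[
A^{(s)}_{p,q}(x)=\sum_\mu x^{\kappa(\mu\ga_{p,q}^{-1})},
\]
where $\mu$ now runs over the pairings of $[p]\cup[q]'$ with exactly $s$ mixed
pairs. For an integer $r\ge0$, we take $\binom rc=0$ unless $0\le c\le r$. The
purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Goulden and Slofstra \cite{gs}]\label{mainthm}
Let $p,q,s$ be positive integers of equal parity, and put $n=\tfh(p+q)$,
$a=\tfh(p-s)$, $b=\tfh(q-s)$. Then
\[
A^{(s)}_{p,q}(x)=p!\,q!\sum_{k=1}^{n+1}\sum_{i=0}^{\lfloor p/2\rfloor}
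\sum_{j=0}^{\lfloor q/2\rfloor}
\frac{\binom xk\binom{n-i-j}{k-1}}{2^{i+j}\,i!\,j!\,(n-i-j)!}\,\Delta_{k,i,j},
\]
where
\[
\Delta_{k,i,j}=\binom{k-1}{a-i}\binom{k-1}{b-j}
-\binom{k-1}{a+s-i}\binom{k-1}{b+s-j}.
\]
\end{theorem}

The proof has three steps. In Section~\ref{model} we obtain $A^{(s)}_{p,q}(N)$
by applying two differential operators, in the entries of an $N\times N$
matrix, to the polynomial $1$. The parameter $s$ is simply the degree of the
polynomial after the first operator has acted. In Section~\ref{diag} we
restrict to diagonal matrices, which leaves the trace of a commutator $PQ-QP$
of operators in one variable. In Section~\ref{eval} we compute this trace. The
two products in $\Delta_{k,i,j}$ are the contributions of $PQ$ and of $QP$.
Only elementary calculus and linear algebra are assumed. The rest of this
introduction, which the proof does not use, discusses earlier work and one
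consequence.

In the language of maps, the cycles of $\ga_{p,q}$ are two vertices, carrying
$a$ and $b$ loops and joined by $s$ edges. The cycles of $\mu\ga_{p,q}^{-1}$
are the faces, so the coefficient of $x^{n-2g}$ counts embeddings of genus $g$.
Goulden and Slofstra encode these maps, with coloured faces, as paired arrays,
by adapting the bijection of \cite{gn}. They reduce to vertical arrays by two
further bijections and a forest completion algorithm, and count vertical arrays
by a case analysis, a series in three variables and the Pfaff--Saalsch\"utz
theorem. Chan \cite{ch} keeps the reduction to vertical arrays and counts them
differently, through a larger class of arrowed arrays. We know of no other
proofs. The one given here needs no arrays or forests, and the only binomial
sum that it evaluates is $\sum_{l<N}\binom lr=\binom N{r+1}$. It is algebraic
rather than bijective, and it shows that a matrix method can keep track of $s$,
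a question raised in \cite{gs}.

The tools are old, although we prove each of them where it is used.
Proposition~\ref{wick} is an instance of Wick's expansion \cite{w}, combined
with the colouring of faces used in \cite{hz}. Proposition~\ref{radial} is a
case of Harish-Chandra's formula for the radial part of the Laplacian
\cite{hc}. Br\'ezin, Itzykson, Parisi and Zuber \cite{bipz} used this formula
to replace a matrix by $N$ free fermions. Oscillator operators appear in the
treatment of Theorem~\ref{hzthm} by Itzykson and Zuber \cite{iz}. The closest
calculation that we know is that of Okuyama and Semenoff \cite{os}, who apply
free fermions to correlators that, read as maps, have loops at only one vertex.
Trading a product for a commutator, when one factor kills the vacuum, is also a
standard device. Our contribution is to recognize Theorem~\ref{mainthm} as the
expansion of such a commutator.

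Formulas for the sum of $A^{(s)}_{p,q}(x)$ over $s$ were found by integration:
by Jackson \cite{j} for $p=q$, and in general in \cite{gs} (see also Morozov
and Shakirov \cite{ms}). The arXiv version of \cite{gs} leaves open the problem
of deducing its formula (Theorem~1.4 there, with $m=p-2k$) from
Theorem~\ref{mainthm}. This can be done as follows.

\begin{corollary}\label{sum}
Let $p,q\ge1$ and $p+q=2n$. Put
$\pi_m=p!\,q!\big/\bigl(2^{n-m}m!\,(\frac{p-m}2)!\,(\frac{q-m}2)!\bigr)$ if
$1\le m\le\min(p,q)$ and $p-m$ is even, and $\pi_m=0$ otherwise. Then
\[
\sum_{s\ge1}A^{(s)}_{p,q}(x)=\sum_{m=1}^n\pi_m\sum_{0\le j<m/2}\;
\sum_{i=0}^{n-2j-1}\binom{2j}j\binom{n-2j-1}i\binom{x+j+i}n.
\]
\end{corollary}

\begin{proof}
When $k-1\le n-i-j$, both products in $\Delta_{k,i,j}$ vanish unless $i\le a$
and $j\le b$. So in Theorem~\ref{mainthm} we may sum over all $i,j\ge0$ with
$i+j\le n$. Since $\sum_N\binom Nky^N=y^k/(1-y)^{k+1}$, the multinomial theorem
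shows that $\sum_{N\ge0}A^{(s)}_{p,q}(N)y^N$ equals
\[
\frac{p!\,q!\,y}{n!\,(1-y)^2}\bigl([u^av^b]-[u^{a+s}v^{b+s}]\bigr)
\Bigl(1+\frac u2+\frac v2+\frac{y(1+u)(1+v)}{1-y}\Bigr)^n,
\]
where square brackets extract coefficients. The base of the $n$th power is
$\bigl(1+yuv+\tfh(1+y)(u+v)\bigr)/(1-y)$. Expanding it in this form gives
\[
\frac{y}{(1-y)^{n+2}}\sum_{l\ge0,\ m=s+2l}
\pi_m(1+y)^{n-m}\binom ml\bigl(y^l-y^{m-l}\bigr).
\]
On summing over $s$, the factor that multiplies $\pi_m(1+y)^{n-m}$ becomes
\[
S_m=\sum_{0\le l<m/2}\binom ml\bigl(y^l-y^{m-l}\bigr)
=(1-y)\sum_{0\le j<m/2}\binom{2j}jy^j(1+y)^{m-2j-1}.
\]
The second equality holds by induction: by Pascal's rule, $S_{m+1}-(1+y)S_m$
is $0$ for odd $m$, and is $\binom{2j}jy^j(1-y)$ for $m=2j$. Finally, the
coefficient of $y^N$ in $y^{j+1}(1+y)^{n-2j-1}/(1-y)^{n+1}$ is
$\sum_i\binom{n-2j-1}i\binom{N+j+i}n$.
\end{proof}

\section{The operator model}\label{model}

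From now on, $p,q,s,n,a,b$ are as in Theorem~\ref{mainthm}, and $N$ is a
positive integer. Our operators act on polynomials over $\mathbb C$, and a
polynomial is identified with the operator of multiplication by it. An operator
has \emph{degree} $d$ if it takes homogeneous polynomials of each degree $m$ to
homogeneous polynomials of degree $m+d$. If $L$ is a linear combination of
words in the variables and the partial derivatives, then $L^{[d]}$ denotes its
component of degree $d$. This consists of the words in which the number of
variables minus the number of derivatives is $d$.

Let $Z=(z_{ij})$ be an $N\times N$ matrix of variables, and define
\[
D=\frac12\sum_{i,j=1}^N\frac{\pa^2}{\pa z_{ij}\,\pa z_{ji}},
\qquad T_p=e^{D}\,\tr(Z^p)\,e^{-D}.
\]
The exponentials are finite sums on any given polynomial. Since
$Dz_{ij}-z_{ij}D=\pa/\pa z_{ji}$, which commutes with $D$, we have
\begin{equation}\label{conj}
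e^Dz_{ij}e^{-D}=z_{ij}+\frac{\pa}{\pa z_{ji}}.
\end{equation}

\begin{proposition}\label{wick}
We have $A^{(s)}_{p,q}(N)=T_p^{[-s]}\,T_q^{[s]}\,1$.
\end{proposition}

\begin{proof}
Put $\ga=\ga_{p,q}$. Writing out the two traces and using (\ref{conj}), we get
\[
T_pT_q=\sum_{\phi:[p]\cup[q]'\to[N]}\ \prod_l
\Bigl(z_{\phi(l),\phi(\ga l)}+\frac{\pa}{\pa z_{\phi(\ga l),\phi(l)}}\Bigr),
\]
with the factors in the order $l=1,\ldots,p,1',\ldots,q'$. Apply this to $1$.
By the product rule, a contribution to the constant term arises by choosing the
variable or the derivative from each factor, and letting each derivative act on
a variable to its right, so that every chosen variable is used exactly once.
These choices are precisely the pairings $\mu$ of $[p]\cup[q]'$, with the
derivative taken at the left member of each pair. Among the last $q$ factors,
the number of variables minus the number of derivatives is the number of mixed
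pairs. Hence $T_p^{[-s]}T_q^{[s]}1$ is the total contribution of the pairings
with $s$ mixed pairs.

A pair $\{l,m\}$ gives the factor $1$ if $\phi(\ga l)=\phi(m)$ and
$\phi(\ga m)=\phi(l)$, and $0$ otherwise. So $\mu$ contributes the number of
functions $\phi$ with $\phi\ga=\phi\mu$. These are the functions that are
constant on the cycles of $\mu\ga^{-1}$, and there are
$N^{\kappa(\mu\ga^{-1})}$ of them.
\end{proof}

\section{Removing the off-diagonal variables}\label{diag}

Let $t,t_1,\ldots,t_N$ be variables, and write $\pa=d/dt$ and
$\pa_i=\pa/\pa t_i$. For an operator $L$ on $\mathbb C[t]$, let
$\widehat L=L_1+\cdots+L_N$ be the operator on $\mathbb C[t_1,\ldots,t_N]$ in
which $L_i$ is $L$ acting on the variable $t_i$. If $L$ has degree $0$, then
each power of $t$ is an eigenvector of $L$, and we write $\Tr_NL$ for the sum
of the eigenvalues of $1,t,\ldots,t^{N-1}$.

The Vandermonde determinant $V=\det(t_i^{j-1})=\prod_{i<j}(t_j-t_i)$ satisfies
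\begin{equation}\label{vand}
\widehat L\,V=
\begin{cases}
0&\text{if $L$ has negative degree},\\
(\Tr_NL)\,V&\text{if $L$ has degree $0$}.
\end{cases}
\end{equation}
Indeed, in the first case $\widehat LV$ is antisymmetric, hence divisible by
$V$, but has smaller degree than $V$. The second case holds because every
monomial of $V$ has exponents $0,1,\ldots,N-1$ in some order.

A polynomial $h(Z)$ is \emph{invariant} if $h(gZg^{-1})=h(Z)$ for all
invertible matrices $g$. For any polynomial $h(Z)$, let $\overline h$ be its
value at $Z=\mathrm{diag}(t_1,\ldots,t_N)$. Put $E=\frac12\sum_i\pa_i^2$.

\begin{proposition}\label{radial}
If $h$ is invariant, then so is $Dh$, and $V\,\overline{Dh}=E(V\overline h)$.
\end{proposition}

\begin{proof}
We have $D=\frac12\tr(\nabla^2)$, where $\nabla$ is the matrix with $(i,j)$
entry $\pa/\pa z_{ji}$. By the chain rule, the change of variables
$Z\mapsto gZg^{-1}$ conjugates $\nabla$ by $g$. It therefore preserves $D$, and
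$Dh$ is invariant.

Give $t_1,\ldots,t_N$ distinct values, and let $i\ne j$. Place small entries
$\varepsilon$ and $\eta$ in positions $(i,j)$ and $(j,i)$ of
$\mathrm{diag}(t_1,\ldots,t_N)$. Only the eigenvalues $t_i$ and $t_j$ change.
They become the roots of $(\lambda-t_i)(\lambda-t_j)=\varepsilon\eta$, namely
$t_i+\theta$ and $t_j-\theta$, where
$\theta=\varepsilon\eta/(t_i-t_j)+O(\varepsilon^2\eta^2)$. The new matrix has
distinct eigenvalues, so it is diagonalizable, and the value of $h$ on it is
$\overline h(\ldots,t_i+\theta,\ldots,t_j-\theta,\ldots)$. Comparing
coefficients of $\varepsilon\eta$ gives
\[
\overline{\frac{\pa^2h}{\pa z_{ij}\,\pa z_{ji}}}
=\frac{\pa_i\overline h-\pa_j\overline h}{t_i-t_j}.
\]
The terms of $D$ with $i=j$ contribute $E\overline h$. Since
$\pa_iV=V\sum_{j\ne i}1/(t_i-t_j)$, we obtain the polynomial identity
\[
V\,\overline{Dh}=V\,E\overline h+\sum_i(\pa_iV)(\pa_i\overline h).
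\]
The right side is $E(V\overline h)$, because $EV=0$ by (\ref{vand}).
\end{proof}

We can now pass from $N^2$ variables to one.

\begin{theorem}\label{comm}
Let $P=\bigl((t+\pa)^p\bigr)^{[-s]}$ and $Q=\bigl((t+\pa)^q\bigr)^{[s]}$. Then
\[
A^{(s)}_{p,q}(N)=\Tr_N(PQ-QP).
\]
\end{theorem}

\begin{proof}
The operators $D$ and $\tr(Z^p)$ act on the space of invariant polynomials. The
map $h\mapsto V\overline h$ intertwines the first with $E$, by
Proposition~\ref{radial}, and the second with $\sum_it_i^p$. Hence it
intertwines $T_p$ with
\[
e^E\Bigl(\sum_it_i^p\Bigr)e^{-E}=\sum_i(t_i+\pa_i)^p,
\]
where the conjugation is computed as in (\ref{conj}). The homogeneous parts of
an invariant polynomial are invariant, and the map raises all degrees by the
same amount. So it also intertwines $T_p^{[-s]}$ with $\widehat P$, and
likewise $T_q^{[s]}$ with $\widehat Q$. It sends $1$ to $V$, and thus
Proposition~\ref{wick} becomes
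\[
A^{(s)}_{p,q}(N)\,V=\widehat P\widehat Q\,V.
\]
Since $s\ge1$, we have $\widehat PV=0$ by (\ref{vand}), so the right side
equals $(\widehat P\widehat Q-\widehat Q\widehat P)V$. Operators in different
variables commute, so $\widehat P\widehat Q-\widehat Q\widehat P=\widehat L$
with $L=PQ-QP$. As $L$ has degree $0$, (\ref{vand}) completes the proof.
\end{proof}

For example, let $p=q=3$ and $s=1$. Then $P=3(t\pa^2+\pa)$ and $Q=3(t^2\pa+t)$,
so $PQ-QP$ multiplies $t^l$ by $9(l+1)^3-9l^3$. Hence $A^{(1)}_{3,3}(N)=9N^3$,
in agreement with the fact that all nine of these pairings are planar.

\section{Evaluation of the trace}\label{eval}

For integers $c,d$, put $W_{c,d}=t^c\pa^d/(c!\,d!)$ if $c,d\ge0$, and
$W_{c,d}=0$ otherwise. As formal series in $u$, we have
$e^{u(t+\pa)}=e^{u^2/2}e^{ut}e^{u\pa}$, since both sides have constant term $1$
and satisfy $dF/du=(t+\pa)F$. The coefficient of $u^p$ gives
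\begin{equation}\label{normal}
(t+\pa)^p=p!\sum_{i=0}^{\lfloor p/2\rfloor}\frac1{2^i\,i!}
\sum_{c+d=p-2i}W_{c,d}.
\end{equation}
Also, for $r\ge0$ the operator $W_{r,r}$ multiplies $t^l$ by $\binom lr/r!$, so
\begin{equation}\label{trace}
\Tr_NW_{r,r}=\frac1{r!}\sum_{l=0}^{N-1}\binom lr=\frac1{r!}\binom N{r+1}.
\end{equation}

\begin{proposition}\label{leib}
For all integers $c,d$ and $m\ge0$,
\[
\Tr_N\bigl(W_{c,m-d}\,W_{m-c,d}\bigr)
=\frac1{m!}\sum_{k\ge1}\binom Nk\binom m{k-1}\binom{k-1}c\binom{k-1}d.
\]
\end{proposition}

\begin{proof}
Both sides vanish unless $0\le c,d\le m$. In that range, use Leibniz's rule to
move $\pa^{m-d}$ past $t^{m-c}$, letting $m-r$ be the number of derivatives
that fall on $t^{m-c}$. This gives
\[
W_{c,m-d}\,W_{m-c,d}
=\frac{t^c}{c!}\Bigl(\sum_{r=0}^m\frac{W_{r-c,r-d}}{(m-r)!}\Bigr)\frac{\pa^d}{d!}
=\sum_{r=0}^m\frac1{(m-r)!}\binom rc\binom rd\,W_{r,r}.
\]
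Now apply (\ref{trace}) and put $k=r+1$.
\end{proof}

It remains only to substitute.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By (\ref{normal}), the operators of Theorem~\ref{comm} are
\[
P=p!\sum_{i=0}^{\lfloor p/2\rfloor}\frac{W_{a-i,\,a+s-i}}{2^i\,i!},
\qquad
Q=q!\sum_{j=0}^{\lfloor q/2\rfloor}\frac{W_{b+s-j,\,b-j}}{2^j\,j!}.
\]
Apply Proposition~\ref{leib} with $m=n-i-j=a+b+s-i-j$. For the $(i,j)$ term of
$PQ$ take $(c,d)=(a-i,\,b-j)$, and for the $(i,j)$ term of $QP$ take
$(c,d)=(b+s-j,\,a+s-i)$. Theorem~\ref{comm} then reads
\[
A^{(s)}_{p,q}(N)=p!\,q!\sum_{i=0}^{\lfloor p/2\rfloor}
\sum_{j=0}^{\lfloor q/2\rfloor}\sum_{k\ge1}
\frac{\binom Nk\binom{n-i-j}{k-1}}{2^{i+j}\,i!\,j!\,(n-i-j)!}\,\Delta_{k,i,j}.
\]
The terms with $k>n+1$ vanish. Thus the two polynomials in
Theorem~\ref{mainthm} agree at every positive integer $N$, and so they are
equal.
\end{proof}

The same argument with one trace in place of two gives
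$A_p(N)=\Tr_N\bigl((t+\pa)^p\bigr)^{[0]}$. By (\ref{normal}) and (\ref{trace}),
this is Theorem~\ref{hzthm}.

\begin{thebibliography}{99}

\bibitem{bipz}
E. Br\'ezin, C. Itzykson, G. Parisi and J.-B. Zuber, \emph{Planar diagrams},
Comm. Math. Phys., \textbf{59} (1978), 35--51.

\bibitem{ch}
A. C. S. Chan, \emph{Methods of enumerating two vertex maps of arbitrary
genus}, arXiv:1702.02305.

\bibitem{gn}
I. P. Goulden and A. Nica, \emph{A direct bijection for the Harer--Zagier
formula}, J. Combin. Theory Ser. A, \textbf{111} (2005), 224--238.

\bibitem{gs}
I. P. Goulden and W. Slofstra, \emph{Annular embeddings of permutations for
arbitrary genus}, J. Combin. Theory Ser. A, \textbf{117} (2010), 272--288;
arXiv:0803.0707.

\bibitem{hz}
J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of
curves}, Invent. Math., \textbf{85} (1986), 457--485.

\bibitem{hc}
Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra},
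Amer. J. Math., \textbf{79} (1957), 87--120.

\bibitem{iz}
C. Itzykson and J.-B. Zuber, \emph{Matrix integration and combinatorics of
modular groups}, Comm. Math. Phys., \textbf{134} (1990), 197--207.

\bibitem{j}
D. M. Jackson, \emph{On an integral representation for the genus series for
$2$-cell embeddings}, Trans. Amer. Math. Soc., \textbf{344} (1994), 755--772.

\bibitem{la}
B. Lass, \emph{D\'emonstration combinatoire de la formule de Harer--Zagier},
C. R. Acad. Sci. Paris S\'er. I, \textbf{333} (2001), 155--160.

\bibitem{le}
D. Lewa\'nski, \emph{Harer--Zagier formula via Fock space}, arXiv:1807.11437.

\bibitem{ms}
A. Morozov and Sh. Shakirov, \emph{Exact 2-point function in Hermitian matrix
model}, arXiv:0906.0036.

\bibitem{os}
K. Okuyama and G. W. Semenoff, \emph{Wilson loops in $\mathcal N=4$ SYM and
fermion droplets}, arXiv:hep-th/0604209.

\bibitem{pi}
B. Pittel, \emph{Another proof of the Harer--Zagier formula},
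Electron. J. Combin., \textbf{23}(1) (2016), P1.21.

\bibitem{w}
G. C. Wick, \emph{The evaluation of the collision matrix},
Phys. Rev., \textbf{80} (1950), 268--272.

\bibitem{z}
D. Zagier, \emph{On the distribution of the number of cycles of elements in
symmetric groups}, Nieuw Arch. Wisk., \textbf{13} (1995), 489--495.

\end{thebibliography}

\end{document}
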